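\documentclass{amsart}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ah}{\mathbf{a}_{\rm hom}}
\newcommand{\Gh}{G_{\rm hom}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\sig}{\sigma}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Homogenization by energy estimates]{Convergence to the homogenized
limit of parabolic equations in a massless field, by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

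\begin{document}

\begin{abstract}
Conlon and Fahim obtained an algebraic rate of homogenization for discrete
parabolic equations whose coefficients are functions of the Langevin
dynamics of a massless field. We give a short proof of their theorem, with
convergence in mean square and an explicit exponent. The proof uses the time
integral of the flux as its only corrector, and bounds its variance by a
differential inequality. Their pointwise estimates on the averaged Green's
function and on the two point correlation function are also recovered.
\end{abstract}

\maketitle

\section{Introduction.}

We study the initial value problem
\begin{equation}\label{pde}
\pa_t u=-\na^*\ba(x,t)\na u,\quad x\in\Z^d,\ t>0,\qquad u(x,0)=h(x),
\end{equation}
where $\na_jF(x)=F(x+\mathbf e_j)-F(x)$ and
$\na_j^*F(x)=F(x-\mathbf e_j)-F(x)$. The coefficient $\ba$ is a random field
of symmetric $d\times d$ matrices. It is continuous in $t$, its law is
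invariant under the translations of $\Z^d\times\R$, and
\begin{equation}\label{ell}
\la I_d\le\ba\le\La I_d
\end{equation}
for constants $0<\la\le\La$. Expectation is denoted by $\av\cdot$, and
$\|F\|=\av{|F|^2}^{1/2}$.

Given $f\in C_c^\infty(\R^d)$, let $u_\ve$ solve \eqref{pde} with
$h(x)=f(\ve x)$. In an ergodic environment $u_\ve(x/\ve,t/\ve^2)$ converges
as $\ve\to0$ to the solution of
\begin{equation}\label{hom}
\pa_tu_{\rm hom}={\rm div}(\ah\,{\rm grad}\,u_{\rm hom}),\qquad
u_{\rm hom}(\cdot,0)=f,
\end{equation}
for a constant symmetric matrix $\ah$ satisfying \eqref{ell}; see \cite{loy}.
Our subject is the rate of this convergence in the following environment.
Let $V:\R^d\to\R$ be $C^2$, with $V''$ diagonal and satisfying \eqref{ell}.
For $m>0$ the \emph{massive field} is the space-time stationary, square
integrable solution of
\begin{equation}\label{sde}
d\phi(x,t)=-\tfrac12\big[\na^*V'(\na\phi)+m^2\phi\big](x,t)\,dt+dB(x,t),
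\end{equation}
where the $B(x,\cdot)$ are independent Brownian motions. For $d\ge3$ its
finite dimensional distributions converge as $m\to0$, and the limit is the
\emph{massless field} \cite{c,fs}. The correlations of the massless field are
not integrable.

Conlon and Fahim found a rate for $\av{u_\ve}$ when $\ba$ is a function of
the massive field \cite{cf1}, and then of the massless field \cite{cf2}. They
represent $\av{u_\ve}$ by a Fourier--Laplace integral, expand the symbol in a
Neumann series, and estimate each term using Malliavin calculus and the
Calder\'on--Zygmund theory of parabolic multipliers. A general quantitative
theory has appeared since. Armstrong, Bordas and Mourrat \cite{abm} and Lau
\cite{lau} treat coefficients with finite range of dependence. Geng and Xu
\cite{gx} obtain sharp rates when the coefficients satisfy a spectral gap
inequality, and Pan, Wang and Xu \cite{pwx} expand the fundamental solution.
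Armstrong and Dario \cite{ad} apply homogenization to the Langevin dynamics
itself. These works go much further than we do in their own settings, but
functions of the massless field in general have neither a finite range of
dependence nor a spectral gap.

Our main purpose is to give an elementary proof of the following theorem,
which contains Theorem 1.1 of \cite{cf2}.

\begin{theorem}\label{t1}
Let $d\ge3$ and let $\phi$ be the massless field. Let
$\ba(x,t)=\tilde\ba(\phi(x,t))$, where $\tilde\ba$ is a Lipschitz function
from $\R$ to the symmetric matrices satisfying \eqref{ell}. Then with
$\al=\la/(40\La)$,
\begin{equation}\label{rate}
\sup_{x\in\ve\Z^d,\ t>0}
\big\|u_\ve(x/\ve,t/\ve^2)-u_{\rm hom}(x,t)\big\|\le C\ve^\al,
\qquad0<\ve\le1.
\end{equation}
The constant $C$ depends only on $d,\la,\La,f$ and the Lipschitz constant of
$\tilde\ba$. In particular the same bound holds for
$|\av{u_\ve(x/\ve,t/\ve^2)}-u_{\rm hom}(x,t)|$.
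\end{theorem}

The other two theorems of \cite{cf2} follow from the same estimates. Let
$G(x,t;y,s)$ be the Green's function of \eqref{pde}, put
$G_\ba(x,t)=\av{G(x,t;0,0)}$, and let $\Gh$ be the heat kernel of
\eqref{hom}. We write $\na^j$ for a lattice difference of order $j$.

\begin{theorem}\label{t2}
In the environment of Theorem \ref{t1} there are $\delta,\gamma>0$, depending
only on $d$ and $\La/\la$, such that for $j=0,1,2$, $x\in\Z^d$ and
$\La t\ge1$,
\begin{equation}\label{green}
|\na^j(G_\ba-\Gh)(x,t)|\le\frac{C}{(\La t+1)^{(d+j+\delta)/2}}
\exp\Big[-\gamma\min\Big\{|x|,\frac{|x|^2}{\La t+1}\Big\}\Big].
\end{equation}
Here $C$ depends only on $d,\la,\La$ and the Lipschitz constant of
$\tilde\ba$.
\end{theorem}

\begin{theorem}\label{t3}
Let $d\ge2$, and suppose also that $V$ is $C^3$ with $V'''$ bounded. For
$0<m\le1$ let $\mathcal C_m(x)=\av{\phi(x,0)\phi(0,0)}$ be the two point
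function of the massive field. There is a symmetric matrix $\ah^{(m)}$
satisfying \eqref{ell} such that the Green's function $\mathcal K_m$ of
$m^2-{\rm div}\,\ah^{(m)}{\rm grad}$ obeys
\begin{equation}\label{corr}
|\na^j(\mathcal C_m-\mathcal K_m)(x)|\le C|x|^{2-d-j-\delta},
\qquad j=0,1,2,\quad x\in\Z^d,\ |x|\ge3.
\end{equation}
Here $\delta>0$ depends only on $d,\La/\la$, and $C$ only on
$d,\la,\La,\sup|V'''|$.
\end{theorem}

\begin{remark}
The massless estimates of \cite[Theorem 1.3]{cf2} are obtained by letting
$m\to0$ in \eqref{corr}, along a sequence on which $\ah^{(m)}$ converges. For
$d=2$, $j=0$ both terms diverge and, as in \cite{cf2}, the statement concerns
their difference. The condition $|x|\ge3$ keeps the lattice differences away
from the pole of $\mathcal K_m$. It is remarked in \cite{cf2} that larger
exponents are available when $\la/\La$ is close to $1$. We do not recover
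that refinement.
\end{remark}

The proof of Theorem \ref{t1} occupies $\S2$ and $\S3$. We integrate the
centered flux in time at a fixed site, obtaining a vector field $\sig$. The
usual corrector is $-\na^*\sig$, and on the lattice $\sig$ also does the work
of the flux corrector. So only the variance of $\sig$ has to be estimated.
The change in $\sig$ caused by resampling one piece of the noise obeys a
differential inequality, which we integrate against a small power of $t$.
This step takes the place of singular integral estimates. Apart from the
construction of the field, we quote only the Efron--Stein inequality
\eqref{es} and the Aronson bound \eqref{aronson}.

Several of the ideas are borrowed. Bounding a variance by the sensitivity of
the corrector is the method of Naddaf and Spencer \cite{ns2} and of Gloria
and Otto \cite{go}. Working with the noise in \eqref{sde}, and controlling
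its influence by the Aronson bound, is the idea of \cite{cf2}. Correctors
with a mass go back to \cite{pv}, and parabolic two-scale expansions with
flux correctors are used in \cite{gs,gx}. The gain of a small power is an
analogue in time of Widman's hole filling \cite{w}. We have not found
elsewhere the use of $\sig$ as sole corrector, or the inequality for it in
$\S2$.

\section{Variance Estimate on the Time Integral of the Flux}

The operator $L(t)=\na^*\ba(\cdot,t)\na$ has bounded coefficients and finite
range. The propagator of \eqref{pde} is therefore
\begin{equation}\label{picard}
U(t,s)=\sum_{n\ge0}(-1)^n\int_{s<t_1<\dots<t_n<t}
L(t_n)\cdots L(t_1)\,dt_1\cdots dt_n,
\end{equation}
and the $n$th term has norm at most $C^n(t-s)^n/n!$. For the same reason,
every linear initial value problem below can be solved by iteration, both
among square summable fields and among random fields with
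$\sup_x\|F(x)\|<\infty$. Gronwall's inequality gives uniqueness in the latter
class.

Let $\tau_x$ denote space translation of the environment. A square integrable
field is called \emph{$\xi$-stationary} if
$F(x)=e^{i\xi\cdot x}F(0)\circ\tau_x$. For such fields $\|F(x)\|$ does not
depend on $x$, and $\na^*$ is adjoint to $\na$ under $\av\cdot$. Thus if $w$
and $R$ are $\xi$-stationary,
\begin{equation}\label{energy}
\pa_tw+\na^*\ba\na w=\na^*R\quad\Longrightarrow\quad
\frac d{dt}\|w\|^2+\la\|\na w\|^2\le\frac1\la\|R\|^2 .
\end{equation}
In particular $U(t,s)$ is a contraction on $\xi$-stationary fields.

We isolate the property of the environment that will be used.

\begin{hypothesis}\label{hyp}
The field $\ba$ is a function of i.i.d.\ variables $\om=(\om_{y,k})$,
$(y,k)\in\Z^d\times\Z$, and this function commutes with integer translations.
For $t\le0$, $\ba(\cdot,t)$ depends only on the $\om_{y,k}$ with $k<0$. Let
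$\om'$ be $\om$ with $\om_{0,0}$ replaced by an independent copy, and let a
prime mark quantities computed from $\om'$. There are a function
$Z=Z(\om_{0,0})\ge0$, a deterministic function $\Gamma$, and constants $K$
and $0<\beta\le\la/(20\La)$ such that
\[
|\ba-\ba'|\le(Z+Z')\,\Gamma,\qquad \av{Z^2}\le K,\qquad
\int_0^\infty(1+t)^\beta\sum_x\Gamma(x,t)^2\,dt\le K .
\]
\end{hypothesis}

When the hypothesis is in force we put $\al=\beta/2$, and constants $C,c>0$
depend only on $d,\la,\La,\beta,K$. The Efron--Stein inequality \cite{es,st}
states that for square integrable $F(\om)$,
\begin{equation}\label{es}
\|F-\av F\|^2\le\frac12\sum_{y,k}\|F-F^{y,k}\|^2,
\end{equation}
where $F^{y,k}$ is $F$ with $\om_{y,k}$ resampled.

For $0<\mu\le1$ and $v\in\C^d$ define
\begin{align*}
\chi(t)&=-\int_{-\infty}^te^{-\mu(t-s)}U(t,s)\na^*\ba(\cdot,s)v\,ds,
&J&=\ba(v+\na\chi),\\
\sig(t)&=\int_{-\infty}^te^{-\mu(t-s)}\big[J(s)-\ba_\mu v\big]\,ds,
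&\ba_\mu v&=\av J .
\end{align*}
The integrals converge in mean square. The fields $\chi,J,\sig$ are linear in
$v$ and stationary in space and time, and their values at time $t$ depend
only on $\ba$ up to time $t$. They satisfy
\begin{equation}\label{cor}
(\pa_t+\mu)\chi=-\na^*J,\qquad(\pa_t+\mu)\sig=J-\ba_\mu v,\qquad
\chi=-\na^*\sig .
\end{equation}
The third identity holds because both sides are bounded solutions of the
first equation.

Let $v$ be a real unit vector. Since $\|\chi(t)\|$ is constant, the first
equation gives $\mu\|\chi\|^2+\av{\na\chi\cdot J}=0$. Hence
$\|\na\chi\|\le\La/\la$, and
\[
v\cdot\ba_\mu v=\av{(v+\na\chi)\cdot\ba(v+\na\chi)}+\mu\|\chi\|^2
=\av{v\cdot\ba v}-\av{\na\chi\cdot\ba\na\chi}-\mu\|\chi\|^2 .
\]
As $\av{\na\chi}=0$, the symmetric part of $\ba_\mu$ satisfies \eqref{ell}.

\begin{proposition}\label{var}
Under Hypothesis \ref{hyp} the limit $\ba_0=\lim_{\mu\to0}\ba_\mu$ exists,
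and
\begin{equation}\label{key}
\|\mu\sig\|\le C\mu^\al|v|,\qquad|\ba_\mu-\ba_0|\le C\mu^\al .
\end{equation}
\end{proposition}

\begin{proof}
By linearity we may take $v$ to be a real unit vector. Put $S=\sig-\sig'$ and
$w=\chi-\chi'$. Both vanish for $t\le0$, and by \eqref{cor},
\begin{equation}\label{diff}
w=-\na^*S,\qquad(\pa_t+\mu)S=\ba'\na w+b,\qquad b=(\ba-\ba')(v+\na\chi).
\end{equation}
We measure these fields in the Hilbert norm
\[
\|F\|_*^2=\sum_x\av{\mathbf 1_{\{Z\le Z'\}}|F(x)|^2}.
\]
On the event $Z\le Z'$ we have $|b|\le2Z'\Gamma\,|v+\na\chi|$, and $Z'$ is
independent of $\chi$. Therefore
\begin{equation}\label{source}
\|b(t)\|_*^2\le C\sum_x\Gamma(x,t)^2 .
\end{equation}
Since \eqref{diff} is a linear equation for $S$ with source $b$, the
quantities
\[
X(t)=\|\na w(t)\|_*,\qquad Y(t)=\|S(t)\|_*
\]
are finite.

Exchanging $\om$ and $\om'$ changes only the signs of $S$ and $w$. Hence
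\begin{equation}\label{sym}
\tfrac12\sum_x\|S(x,t)\|^2\le Y(t)^2,\qquad
\tfrac12\sum_x\|\na w(x,t)\|^2\le X(t)^2 .
\end{equation}
Apply \eqref{es} to the centered variable $\sig(0,t)$. Translating $(y,k)$ to
the origin gives $\|\sig\|^2\le\sum_kY(t-k)^2$, and integrating over
$0\le t\le1$ gives
\begin{equation}\label{varY}
\|\sig\|^2\le\int_0^\infty Y^2\,dt .
\end{equation}

To estimate $Y$ we use three consequences of \eqref{diff}:
\begin{equation}\label{three}
\begin{gathered}
\frac d{dt}\|w\|_*^2\le-\la X^2+\frac1\la\|b\|_*^2,\qquad
\frac d{dt}Y^2\le-2\mu Y^2+2Y(\La X+\|b\|_*),\\
\|w\|_*^2\le XY .
\end{gathered}
\end{equation}
The first is the energy inequality for
$(\pa_t+\mu)w=-\na^*(\ba'\na w+b)$. The second comes from pairing the
equation for $S$ with $S$, and the third from pairing $w=-\na^*S$ with $w$.
Now set
\[
\rho=\mu+\frac1{1+t},\qquad E=\frac{8\La^2}\la\|w\|_*^2+\rho Y^2,\qquad
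D=\La^2X^2+\rho^2Y^2 .
\]
Since $2\mu\rho-d\rho/dt\ge\rho^2$, the second inequality of \eqref{three}
yields
\[
\frac d{dt}(\rho Y^2)\le-\rho^2Y^2+2\rho Y(\La X+\|b\|_*)
\le-\tfrac12\rho^2Y^2+4\La^2X^2+4\|b\|_*^2 .
\]
The first and third inequalities then give, respectively,
\[
\frac{dE}{dt}\le-\frac12D+C\|b\|_*^2,\qquad\rho E\le\frac{5\La}\la D .
\]
Because $|d\rho/dt|\le\rho^2$ and $\beta\le\la/(20\La)$, it follows that
\[
\frac d{dt}(\rho^{-\beta}E)
\le\rho^{-\beta}\Big[\frac{dE}{dt}+\beta\rho E\Big]
\le-\frac14\rho^{-\beta}D+C(1+t)^\beta\|b\|_*^2 .
\]
We integrate, using $E(0)=0$, $E\ge0$, \eqref{source} and Hypothesis
\ref{hyp}:
\begin{equation}\label{weighted}
\int_0^\infty\rho^{-\beta}\big[\La^2X^2+\rho^2Y^2\big]\,dt\le C .
\end{equation}
As $\rho\ge\mu$, \eqref{varY} and \eqref{weighted} give
$\mu^{2-\beta}\|\sig\|^2\le C$. This is the first bound in \eqref{key}.

For the second bound take two masses $\mu,\nu$. By \eqref{cor},
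\[
(\pa_t+\na^*\ba\na)(\chi_\mu-\chi_\nu)=\na^*(\mu\sig_\mu-\nu\sig_\nu).
\]
The norm of $\chi_\mu-\chi_\nu$ is constant in time, so \eqref{energy} gives
$\|\na\chi_\mu-\na\chi_\nu\|\le C(\mu^\al+\nu^\al)$. The same bound follows
for $|\ba_\mu-\ba_\nu|$, and we let $\nu\to0$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Assume Hypothesis \ref{hyp}, and define $\ah$ as the symmetric part of
$\ba_0$. For $\xi\in\R^d$ let $u_\xi$ solve \eqref{pde} with
$h(x)=e^{i\xi\cdot x}$. Put
\[
q=\xi\cdot\ah\xi,\qquad g_\xi(x,t)=e^{i\xi\cdot x-qt},\qquad
p=(e^{i\xi_j}-1)_{1\le j\le d},
\]
so that $\na g_\xi=pg_\xi$ and $q\ge\la|\xi|^2$.

\begin{proposition}\label{wave}
For all $\xi\in\R^d$ and $t\ge0$ we have
$\|u_\xi(t)-g_\xi(t)\|\le C|\xi|^\al$. If $0<|\xi|\le1$, and $\chi$ is taken
with $\mu=|\xi|$ and $v=p$, then also
\begin{equation}\label{grad}
\int_0^\infty\|\na u_\xi-g_\xi(p+\na\chi)\|^2\,dt\le C|\xi|^{2\al}.
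\end{equation}
\end{proposition}

\begin{proof}
Since $\|u_\xi\|\le1$ and $u_0=g_0$, we may assume $0<|\xi|\le1$. Take
$\mu=|\xi|$ and $v=p$, so that $\|\sig\|\le C|\xi|^\al$ by \eqref{key}. Write
$g=g_\xi$. We compare $u_\xi$ with the $\xi$-stationary field
\[
z=g-\na^*(g\sig),\qquad\text{for which}\quad\|z-g\|\le C|\xi|^\al .
\]
We have $\na_j(gF)=g[\na_jF+p_jF(\cdot+\mathbf e_j)]$, and a similar rule for
$\na_j^*$. Since lattice differences are bounded operators and
$\chi=-\na^*\sig$, these rules give
\begin{equation}\label{R1}
\na z=g(p+\na\chi)+R_1,\qquad\|R_1\|\le C|\xi|^{1+\al}e^{-qt}.
\end{equation}
By \eqref{cor} and \eqref{R1},
\[
\pa_tz=-qg-\na^*\big(g[J-\ba_\mu p-(\mu+q)\sig]\big),\qquad
\ba\na z=gJ+\ba R_1 .
\]
For a constant vector $\zeta$ one has $\na^*(g\zeta)=(p^*\zeta)g$, where
$p^*$ is the conjugate transpose of $p$. The terms containing $J$ cancel, and
we obtain
\[
\pa_tz+\na^*\ba\na z=\na^*R,\qquad
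R=g\,\frac{p^*\ba_\mu p-q}{|p|^2}\,p+(\mu+q)g\sig+\ba R_1 .
\]
From $p=i\xi+O(|\xi|^2)$ and \eqref{key} we get
$|p^*\ba_\mu p-q|\le C|\xi|^{2+\al}$. Thus
$\|R\|\le C|\xi|^{1+\al}e^{-qt}$. Applying \eqref{energy} to $z-u_\xi$,
\[
\sup_{t\ge0}\|z-u_\xi\|^2+\int_0^\infty\|\na z-\na u_\xi\|^2\,dt
\le C|\xi|^{2\al}+C\frac{|\xi|^{2+2\al}}q\le C|\xi|^{2\al}.
\]
Both assertions follow from this and \eqref{R1}.
\end{proof}

Now write $f(x)=\int\hat f(\zeta)e^{i\zeta\cdot x}d\zeta$. By linearity,
\[
u_\ve(x/\ve,t/\ve^2)-u_{\rm hom}(x,t)
=\int\hat f(\zeta)\,[u_{\ve\zeta}-g_{\ve\zeta}](x/\ve,t/\ve^2)\,d\zeta .
\]
By Proposition \ref{wave} the norm of the right side is at most
$C\ve^\al\int|\zeta|^\al|\hat f(\zeta)|\,d\zeta$. So \eqref{rate} holds under
Hypothesis \ref{hyp}.

To verify the hypothesis we use the discrete Aronson bound
\cite[Appendix B]{gos}. Let $A(x,t)$ be diagonal, continuous in $t$, and
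satisfy \eqref{ell}. Then the Green's function of
$\pa_t+\frac12\na^*A\na$ obeys
\begin{equation}\label{aronson}
0\le G_A(x,t;y,s)\le\frac C{(1+t-s)^{d/2}}
\exp\Big[-\frac{c|x-y|}{\sqrt{1+t-s}}\Big],
\end{equation}
with $C,c>0$ depending only on $d,\la,\La$.

\begin{lem}\label{field}
Let $d\ge3$ and let $\phi$ be the massive field with $0<m\le1$. Then
$\ba=\tilde\ba(\phi)$ satisfies Hypothesis \ref{hyp} with
$\beta=\la/(20\La)$. The constant $K$ depends only on $d,\la,\La$ and the
Lipschitz constant of $\tilde\ba$.
\end{lem}

\begin{proof}
Let $\om_{y,k}$ be the path $B(y,k+s)-B(y,k)$, $0\le s\le1$. The difference
$\psi$ of two solutions $\phi_1,\phi_2$ of \eqref{sde}, with noises
$B_1,B_2$, satisfies
\begin{equation}\label{lin}
d\psi=-\mathcal L\psi\,dt+d(B_1-B_2),\qquad
\mathcal L=\tfrac12(\na^*A\na+m^2).
\end{equation}
Here $A=\int_0^1V''(\na\phi_2+r\na\psi)\,dr$ is diagonal and satisfies
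\eqref{ell}.

The drift in \eqref{sde} is Lipschitz and of finite range. Picard iteration
therefore gives a solution $\phi_T$ which is driven by $B$ and vanishes at
time $-T$. The energy estimate for the spatially stationary field
$\phi-\phi_T$ gives
\[
\|\phi(x,t)-\phi_T(x,t)\|\le e^{-m^2(t+T)/2}\|\phi(0,0)\| .
\]
Letting $T\to\infty$, we see that $\phi(\cdot,t)$ is a function of the
increments of $B$ up to time $t$, and that this function commutes with
translations.

Next take $\psi=\phi-\phi'$, which vanishes for $t\le0$. The noise in
\eqref{lin} is $\mathbf 1_0\,dW$, where $\mathbf 1_0$ is the indicator of the
origin, $W=\om_{0,0}-\om_{0,0}'$ on $[0,1]$, and $W$ is constant afterwards.
Let $P$ be the propagator of $\pa_t+\mathcal L$, and let $t_1=\min(t,1)$.
Duhamel's formula, integrated by parts, reads
\begin{equation}\label{duh}
\psi(t)=W(t_1)P(t,t_1)\mathbf 1_0
-\int_0^{t_1}W(s)P(t,s)\mathcal L(s)\mathbf 1_0\,ds .
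\end{equation}
The function $\mathcal L(s)\mathbf 1_0$ is bounded by $C$ and supported in
$|y|\le1$. With $Z=\sup|\om_{0,0}|$ we have $|W|\le Z+Z'$ and
$\av{Z^2}\le4$. Since $P$ has kernel $e^{-m^2(t-s)/2}G_A$, \eqref{aronson}
gives
\[
|\psi(x,t)|\le C(Z+Z')(1+t)^{-d/2}e^{-c|x|/\sqrt{1+t}} .
\]
We may therefore take $\Gamma$ with
$\sum_x\Gamma(x,t)^2\le C(1+t)^{-d/2}$. This suffices, because
$\beta<1/2\le d/2-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We have proved \eqref{rate} for the massive fields, with constants
independent of $m\in(0,1]$. Let $m\to0$ along a sequence on which the
matrices $\ah$ converge. When \eqref{picard} is applied to a bounded $h$ and
evaluated at a site, each term is a time integral of a polynomial in finitely
many values of $\ba$. The series converges uniformly in the environment.
Convergence of finite dimensional distributions therefore implies that
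$\av{u(x,t)}$ and $\av{|u(x,t)|^2}$ converge to their massless values. Thus
\eqref{rate} passes to the limit. The limiting matrix is the homogenized
matrix of the massless environment, since \eqref{rate} for all $f$
determines it.
\end{proof}

\section{Proof of Theorem \ref{t2}}

By the limiting argument just given, it is enough to prove \eqref{green}
under Hypothesis \ref{hyp}. Let $\T=[-\pi,\pi]^d$, on which
$2|\xi|/\pi\le|p|\le|\xi|$, and put
\[
G_0(x,t)=(2\pi)^{-d}\int_\T g_\xi(x,t)\,d\xi .
\]
For $\La t\ge1$ this differs from $\Gh$ by at most $Ce^{-ct}$. For
$\xi\in\T$, the functions $u_\xi(x,t)$ and $g_\xi(x,t)$ are the Fourier
series in $y$ of $G(x,t;y,0)$ and $G_0(x-y,t)$.

The first lemma needs only stationarity. Bounds of this type are known
\cite{cgo,dd}. We prove it by Nash's argument \cite{nash}, with
$\|u_\xi\|\le1$ in place of the $\ell^1$ bound.

\begin{lem}\label{nash}
For $l=0,1$ and $t>0$,
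\[
N_l(t):=\sum_y\|\na_y^lG(0,t;y,0)\|^2
=(2\pi)^{-d}\int_\T|p|^{2l}\|u_\xi(t)\|^2d\xi\le Ct^{-d/2-l}.
\]
\end{lem}

\begin{proof}
The identity is Parseval's. By stationarity we may replace $G(0,t;y,0)$ by
$G(0,0;y,-t)$, which solves $\pa_tG=-L(-t)G$ in the variable $y$. Hence
$dN_0/dt\le-2\la N_1$. Splitting the integral at $|\xi|=r$ and using
$\|u_\xi\|\le1$ gives $N_0\le C(r^d+r^{-2}N_1)$ for every $r>0$. So
$N_1\ge cN_0^{1+2/d}$, and therefore $N_0\le Ct^{-d/2}$. Finally $N_1$ is
nonincreasing, because each $\|u_\xi(t)\|$ is. Thus
$\la tN_1(t)\le N_0(t/2)$.
\end{proof}

Let $\av\cdot_s$ denote conditional expectation given $\ba$ up to time $s$.
For $l=0,1$ define
\[
H_l(t)=\sum_y\big\|\av{\na_x^lG(x,t;y,0)}_0-\na^lG_0(x-y,t)\big\|^2,
\]
which does not depend on $x$.

\begin{lem}\label{cond}
Let $\delta=\al/(d+2+2\al)$. Then for $l=0,1$ and $T\ge1$,
\[
\frac1T\int_T^{2T}H_l(t)\,dt\le CT^{-d/2-l-2\delta}.
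\]
\end{lem}

\begin{proof}
By Parseval's identity the left side equals
$(2\pi)^{-d}T^{-l}\int_\T I_l(\xi)\,d\xi$, where
\[
I_l(\xi)=T^{l-1}\int_T^{2T}\|\av{\na^lu_\xi}_0-\na^lg_\xi\|^2\,dt .
\]
We claim that
\begin{align}
I_l(\xi)&\le C\big(\|u_\xi(T)\|^2+e^{-2qT}\big),&&\xi\in\T,\label{high}\\
I_l(\xi)&\le C(|\xi|+1/T)^{2\al},&&0<|\xi|\le1.\label{low}
\end{align}
The bound \eqref{high} follows from \eqref{energy} and $|p|^2\le Cq$. For
$l=0$, \eqref{low} follows from Proposition \ref{wave}. For $l=1$, in view of
\eqref{grad}, we must bound
$\int_T^{2T}e^{-2qt}\|\av{\na\chi(t)}_0\|^2dt$.

First let $v$ be a real unit vector. Apply \eqref{es} to the conditional
expectation of the centered variable $\na\chi(0,t)$ given all $\om_{y,k}$
with $k<0$. These variables determine $\ba$ up to time $0$, so Jensen's
inequality and \eqref{sym} give
\[
\|\av{\na\chi(t)}_0\|^2\le\sum_{n\ge1}X(t+n)^2 .
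\]
Hence by \eqref{weighted},
\[
\int_T^{2T}\|\av{\na\chi(t)}_0\|^2dt\le(T+1)\int_T^\infty X^2\,dt
\le CT(\mu+1/T)^{2\al}.
\]
For $v=p$ the right side acquires a factor $C|p|^2$. Since $\mu=|\xi|$ and
$T|p|^2e^{-2qT}\le C$, this proves \eqref{low}.

Let $r=T^{-1/2+\delta}$, so that $1/T\le r\le1$. We use \eqref{low} for
$|\xi|\le r$. For $|\xi|>r$ we use \eqref{high}, the inequality
$1\le C|p|^2/r^2$, and the bound on $N_1(T)$. The result is
\[
\int_\T I_l\,d\xi\le C\big(r^{d+2\al}+r^{-2}T^{-d/2-1}\big)
=2CT^{-d/2-2\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
As in \cite{dd}, we cut the time interval at a point $s$ and place at most
one difference at each end. Let $k,l\in\{0,1\}$ and $0<s<t$. Both $G$ and
$G_0$ satisfy the Chapman--Kolmogorov identity, and $G(z,s;y,0)$ depends only
on $\ba$ up to time $s$. Therefore
\begin{multline*}
\na_x^k\na_y^l(G_\ba-G_0)(x-y,t)
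=\sum_z\na_x^kG_0(x-z,t-s)\,\na_y^l(G_\ba-G_0)(z-y,s)\\
+\sum_z\Big\langle\big[\av{\na_x^kG(x,t;z,s)}_s-\na_x^kG_0(x-z,t-s)\big]
\,\na_y^lG(z,s;y,0)\Big\rangle .
\end{multline*}
By Jensen's inequality, $\sum_z|\na^l(G_\ba-G_0)(z,s)|^2\le H_l(s)$. The
Schwarz inequality and stationarity thus bound the right side by
\[
C(t-s)^{-d/4-k/2}H_l(s)^{1/2}+H_k(t-s)^{1/2}N_l(s)^{1/2}.
\]
For $t\ge3$ we average over $t/3\le s\le2t/3$ and apply Lemmas \ref{nash} and
\ref{cond}. A difference in $y$ is a difference in $x$ up to a shift and a
sign, so we obtain
\begin{equation}\label{sup}
|\na^j(G_\ba-\Gh)(x,t)|\le C(\La t+1)^{-(d+j+2\delta)/2},\qquad j=0,1,2 .
\end{equation}
For $1/\La\le t\le3$ this is trivial, since $|G|\le1$.

The exponential factor comes from Davies' method \cite{da}. For
$\kappa\in\R^d$ with $|\kappa|\le1$ let $w=e^{\kappa\cdot x}G(x,t;0,0)$,
which is square summable by \eqref{picard}. We have
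\[
\na_j(e^{\pm\kappa\cdot x}w)=e^{\pm\kappa\cdot x}
\big[\na_jw+(e^{\pm\kappa_j}-1)w(\cdot+\mathbf e_j)\big].
\]
Hence \eqref{ell} and Young's inequality give
\[
\frac12\frac d{dt}\sum_xw^2
=-\sum_x\na(e^{\kappa\cdot x}w)\cdot\ba\na(e^{-\kappa\cdot x}w)
\le C_0\La|\kappa|^2\sum_xw^2,
\]
where $C_0\ge1$ depends only on $d,\La/\la$. So
$|G(x,t;0,0)|\le\exp[C_0\La|\kappa|^2t-\kappa\cdot x]$. Let
$M=\min\{|x|,|x|^2/(\La t+1)\}$. For $x\ne0$ choose
$\kappa=Mx/(2C_0|x|^2)$. This gives
\begin{equation}\label{davies}
|G_\ba(x,t)|\le e^{-M/(4C_0)},\qquad t\ge0 .
\end{equation}
For $\La t\ge1$ the Gaussian $\Gh$ obeys the same bound up to a constant
factor. A unit shift of $x$ changes $M$ by at most $2$. The left side of
\eqref{sup} is therefore also at most $Ce^{-M/(4C_0)}$. Take the geometric
mean of this bound, with weight $\theta=\delta/(d+2+2\delta)$, and
\eqref{sup}, with weight $1-\theta$. We obtain \eqref{green} with
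$\gamma=\theta/(4C_0)$.
\end{proof}

\section{Proof of Theorem \ref{t3}}

The deduction follows \cite[$\S5$]{cf2} and quotes two further results. The
first is the Helffer--Sj\"ostrand representation \cite{gos,ns1}:
\begin{equation}\label{hs}
\mathcal C_m(x)=\int_0^\infty e^{-m^2t}G_\ba(x,t)\,dt,\qquad
\ba(x,t)=V''(\na\phi(x,2t)).
\end{equation}
The factor $2$ compensates for the factor $\frac12$ in \eqref{sde}. The
second is Nash's continuity estimate \cite{dd,gos}. It states that
$|\na_xG_A|$ obeys the upper bound \eqref{aronson} with $d/2$ replaced by
$(d+\nu)/2$, for some $\nu>0$ depending only on $d,\La/\la$.

We repeat the proof of Lemma \ref{field} with time blocks of length $2$,
taking the gradient of \eqref{duh}. Since $V''$ is Lipschitz, we obtain a
function $\Gamma$ with $\sum_x\Gamma(x,t)^2\le C(1+t)^{-d/2-\nu}$. So for
$d\ge2$ the coefficient in \eqref{hs} satisfies Hypothesis \ref{hyp},
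uniformly in $m$, with $\beta=\min\{\nu/2,\la/(20\La)\}$. By $\S4$ the
estimate \eqref{green} holds for it. Let $\ah^{(m)}$ be the corresponding
matrix. Then
\[
\na^j(\mathcal C_m-\mathcal K_m)(x)
=\int_0^\infty e^{-m^2t}\,\na^j(G_\ba-\Gh)(x,t)\,dt .
\]
For $|x|\ge3$ the interval $\La t\le1$ contributes at most $Ce^{-c|x|}$, by
\eqref{davies} and the explicit form of $\Gh$. Since $d+j+\delta>2$,
integrating \eqref{green} over $\La t\ge1$ gives at most
$C|x|^{2-d-j-\delta}$. This proves \eqref{corr}. \qed

\end{document}
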